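\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\dist}{\operatorname{dist}}

\title{Asymptotic Complexity of the Auction Algorithm\\ on Random Assignment Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bertsekas' auction algorithm is a standard method for the assignment problem, although price wars can make the number of bids inversely proportional to the bid increment $\eps$. How many bids does it make on a typical instance? The long-standing guess for $n$ bidders is of order $n\log n$. We prove that the answer is $n^{3/2+o(1)}$ with high probability when costs are independent and exponential, outbid bidders respond at once, and the increment is held fixed at any $\eps\le n^{-5}$. The dependence on $\eps$ therefore disappears on random instances, but without $\eps$-scaling the algorithm is polynomially slower than conjectured. The same conclusion holds for uniformly distributed costs.
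\end{abstract}

\section{Introduction}

In an assignment problem, $n$ objects must be given to $n$ bidders, one each, at the least total cost. The problem is the basic model of a matching market with money, and it is solved routinely in tracking, scheduling and optimal transport.

The auction algorithm of \citet{b79,b88} solves it by imitating a market. A bidder without an object takes the one that is best for her at current prices. She raises its price until it is worse, by a small increment $\eps$, than her second-best option, and the previous holder must then bid again. The outcome is optimal when $\eps$ is small. The drawback is that bidders may fight over a few objects in tiny steps. Because of these price wars, the standard guarantee for costs in $[0,C]$ is only $n(C/\eps+1)$ bids.

How long does the auction take on a random instance? \citet{nl16} describe this question as unresolved for more than thirty years. They record a conjecture of Bertsekas that, for uniform weights, the average running time is $O(A\log n)$, where $A$ is the number of admissible pairs. An approximate analysis by \citet{s94} points to the same order. In a complete market, where each bid scans $n$ objects, this amounts to $O(n\log n)$ bids.

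The guess has a good precedent. Deferred Acceptance is the counterpart of the auction in markets without money, and \citet{w72} and \citet{k76} showed that it makes about $n\log n$ proposals under random preferences. Their argument reveals preferences only when they are needed, so that every proposal goes to a nearly uniform target. It does not carry over to the auction. A bidder may return to the same object many times, and such bids reveal nothing new about her costs.

We determine the exponent for the basic algorithm, in which bidders enter one at a time, an outbid bidder responds immediately, and the increment is small and fixed. The number of bids is $n^{3/2+o(1)}$.

The proof changes what is revealed first. We condition on the lowest market-clearing prices for the bidders who have entered. The indifferences at these prices form a tree, with bidders as vertices and objects as edges, and all remaining costs stay independent. We show that the auction is a walk on this tree, each bid crossing one edge. Distances in the tree are about $\sqrt n$.

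For the upper bound, we count how often the walk turns around. A turn is either paid for by a price increase or charged to a change in the tree. This gives $O(n\log^2 n)$ turns however small $\eps$ is, and between turns the walk follows a path.

For the lower bound, we show that in the last stage prices rise together across the tree, so that nearly $n$ leaves need a visit. We cannot predict when these visits occur. However, we find many small groups of leaves for which the \emph{differences} between the price levels at their visits are given by independent costs. A short walk has a short itinerary, and there are too few short itineraries for any of them to fit that many random differences.

The Appendix proves the estimates on the tree and extends the result to uniform costs.

\paragraph{Positioning in the Literature}
The closest paper on the algorithm is \citet{nl16}. They bound the expected running time of a simplified auction for maximum cardinality matching in random graphs, where all weights are $0$ or $1$. For independent continuous costs, we know of no earlier rigorous polynomial bound that is uniform in small $\eps$, and of no lower bound polynomially above $n$. The order of bids that we study is the one used by \citet{mw71} for stable matching and by \citet{jv87} in their augmenting row reduction. On a tree, the second-best update resembles the real-time search rule of \citet{korf}.

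Our probabilistic tools come from the literature on random assignment. Conditioning on an optimal basis, so that the other costs remain independent, goes back to \citet{karp} and \citet{dfm}. \citet{nps} discovered independent exponential gaps between optimal assignment values. \citet{mordant} computes the exact density of shortest-path dual prices with the matrix-tree theorem, and \citet{dambrosio} describes the tree of tight pairs in a square exponential problem as a weighted spanning tree. Appendix~\ref{app:law} carries out this calculation for rectangular markets. Diameter of order $\sqrt n$ is familiar for spanning trees of well-connected graphs \citep{mns}, and we prove the weighted estimates that we need. The analysis of the auction in Sections~\ref{sec:walk}--\ref{sec:lower} is the contribution of this paper.

\section{Model and Main Result}

There are $n$ bidders and $n$ objects. Giving object $j$ to bidder $i$ costs $c_{ij}\ge0$. At prices $p$, her \emph{outlay} for $j$ is $c_{ij}+p_j$, and she prefers smaller outlays.

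Fix $\eps>0$. All prices start at zero. When bidder $i$ \emph{bids}, she finds her best object $a$ and her second-best object $b$, with ties broken arbitrarily. She takes $a$ and raises its price to
\[
p_a=c_{ib}+p_b-c_{ia}+\eps .
\]
The auction has $n$ stages. Stage $k$ begins with a bid by bidder $k$. Whenever a bid displaces someone, the displaced bidder bids next. The stage ends with a bid on an unassigned object.

The algorithm terminates \citep{b88}. Throughout it, prices only rise, unassigned objects have price zero, and every assigned bidder holds an object within $\eps$ of her best. Let $B_n(\eps)$ be the total number of bids. An event holds \emph{with high probability} (whp) if its probability tends to one as $n\to\infty$.

\begin{theorem}\label{thm:main}
Let the costs be independent exponential variables of mean one, and fix $\delta>0$. With high probability, simultaneously for all $\eps\in(0,n^{-5}]$, the auction ends at the optimal assignment and
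\[
n^{3/2-\delta}\le B_n(\eps)\le n^{3/2}\log^6 n .
\]
\end{theorem}

The lower bound already holds for the last stage alone. In the usual implementation a bid scans a row of the cost matrix, which gives the running time.

\begin{corollary}\label{cor:time}
If each bid takes $\Theta(n)$ operations, then for $\eps\le n^{-5}$ the running time is $n^{5/2+o(1)}$ whp. In particular, its expectation is not $O(n^2\log n)$.
\end{corollary}

Corollary~\ref{cor:time} refutes the $O(A\log n)$ estimate for the algorithm with a fixed small increment. It makes no claim about $\eps$-scaling, in which the auction is rerun with decreasing increments.

\section{Proof of Theorem \ref{thm:main}}

Multiply all costs and $\eps$ by $n$, which leaves the bids unchanged. From now on, costs are exponential with mean $n$ and $\eps\le n^{-4}$. We take $n$ large, omit integer rounding where it is harmless, and set
\[
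\eta=2n^{-3}\ge 2n\eps,\qquad \Lambda=3\log n,\qquad \theta=\log^{-3}n,\qquad K=\log^{10}n,\qquad \rho=K^2 .
\]
Every event whose probability we estimate depends only on the costs. This is why the conclusion is simultaneous in $\eps$.

\subsection{A tree of tight pairs}

\emph{Market $k$} consists of bidders $1,\dots,k$ and all $n$ objects. Almost surely every set of bidders has a unique cheapest matching. Let $M_k$ be that of market $k$.

A vector $q\ge0$ \emph{supports} a matching if it vanishes on unassigned objects and every matched bidder has one of her best objects at prices $q$. A matching is cheapest for its set of bidders if and only if it is supported, and the supporting vectors have a least element \citep{ss71}. Let $q^k$ be the least vector supporting $M_k$, and put
\[
u_i^k=\min_j\,(c_{ij}+q_j^k),\qquad r_{ij}^k=c_{ij}+q_j^k-u_i^k\ge0 .
\]
We call $r^k_{ij}$ the \emph{slack} of $(i,j)$, and the pair \emph{tight} if its slack is zero.

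The following comparison is used throughout. Let $p$ be any price vector and $h=p-q^k$. If $(i,e)$ is tight and $e$ is within $\eps$ of $i$'s best at prices $p$, then
\begin{equation}\label{eq:compare}
h_e\le r_{ij}^k+h_j+\eps\qquad\text{for every object }j.
\end{equation}

\begin{lemma}\label{lem:tree}
Almost surely, in market $k$, an unassigned object is tight for nobody, an assigned object of price zero is tight only for its owner, and every other object is tight for exactly two bidders. View each assigned object as an edge joining its two tight bidders, or joining its only tight bidder to an extra vertex $0$. These edges form a spanning tree $T_k$ of $\{0,\dots,k\}$, and $M_k$ gives each bidder her edge towards $0$.

Conversely, a nonnegative price vector whose tight pairs form a tree in this way equals $q^k$.
\end{lemma}

\begin{proof}
Recursively, call an object grounded if it has price zero or is tight for the owner of a grounded object. If some objects were not grounded, lowering all their prices slightly would preserve support, contrary to minimality. So the bipartite graph of tight pairs is connected once all zero-price objects are merged into one node. A cycle in this graph would make an alternating sum of distinct costs vanish, which has probability zero. The graph is therefore a tree. Its edges are the matched pairs and, for each object of positive price, the pair that grounds it.

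For the converse, such a vector $q$ supports the matching that gives each bidder her edge towards $0$. If $q'$ also supports it, the comparison \eqref{eq:compare} with $\eps=0$ shows that $q'-q$ is nondecreasing along paths leading away from $0$. It is nonnegative on zero-price objects, so $q'\ge q$.
\end{proof}

A \emph{branch} is a component of $T_k-0$ together with its edge to $0$. For a bidder $v$, define a matching $M_k^v$ of the other bidders as follows. Those in $v$'s branch take their edge towards $v$, and the rest keep their edge towards $0$. This releases the edge from $v$'s branch to $0$, which has price zero. Hence $q^k$ supports $M_k^v$, and $M_k^v$ is the cheapest matching without $v$. In particular,
\[
M_k^k=M_{k-1},\qquad q^{k-1}\le q^k,\qquad u_i^{k-1}\le u_i^k .
\]

Let $\cF_k$ be generated by $u^k$, $q^k$ and the tight pairs of market $k$.

\begin{lemma}\label{lem:fresh}
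Given $\cF_k$, the slacks of the non-tight pairs are independent, and $r^k_{ij}$ equals $(q^k_j-u^k_i)_+$ plus an exponential variable of mean $n$.
\end{lemma}

\begin{proof}
By the converse in Lemma~\ref{lem:tree}, the only condition on a non-tight cost is $c_{ij}>u_i^k-q_j^k$. The claim follows from lack of memory.
\end{proof}

Rank the bidders of market $k$ by decreasing $u_i^k$. A bidder is \emph{high} if her rank is at most $(1-\theta)n$. An object $j$ is \emph{cheap} if $q_j^k\le u_i^k$ for every high bidder $i$. Thus every non-tight slack has conditional density at most $1/n$, and it is exactly exponential if the bidder is high and the object is cheap.

The next lemma, proved in Appendix~\ref{app:tree}, collects what we need about the shape of the trees.

\begin{lemma}\label{lem:shape}
Each of the following holds whp.
\begin{enumerate}
\item[(a)] All $u_i^k$ and $q_j^k$ are at most $\Lambda$, and every $T_k$ has diameter at most $5\sqrt n\log^3n$.
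\item[(b)] In $T_{n-1}$ and $T_n$, every path with $t\ge\rho$ edges has at least $t/K$ cheap edges.
\item[(c)] For a prescribed $x=x(n)\in[1,\sqrt n]$, bidder $n$ and all but $n/\log^2n$ other bidders have at most $K^6x^2$ vertices of $T_n$ within distance $x$.
\item[(d)] At least $n/(2\log n)$ high bidders are leaves of $T_n$, and at least $n/K$ of these have a cheap edge.
\item[(e)] In $T_{n-1}$, rooted at $0$, bidder $n-1$ has an ancestor at distance $\ell=n^{1/4}$ from $0$. This ancestor has at least $n/2$ high proper descendants.
\end{enumerate}
\end{lemma}

Let $\cG$ be the event that (a) holds and that every non-tight slack in every market is at least $n^{-5/2}$. By Lemma~\ref{lem:fresh}, the second condition fails with probability at most $n^3\cdot n^{-5/2}/n$. So $\cG$ holds whp.

\subsection{The auction as a walk}\label{sec:walk}

A \emph{moment} is the instant before a bid, and the \emph{walker} is the bidder about to bid. In stage $k$, define the \emph{height} of object $j$ and the \emph{level} of the walker $v$ by
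\[
h_j=p_j-q_j^k,\qquad g=\min_j\,(r_{vj}^k+h_j).
\]
The walker's best outlay is $u_v^k+g$. Within a stage, heights only rise.

\begin{lemma}\label{lem:walk}
On $\cG$, the bids of stage $k$ trace a walk on $T_k$ from $k$ to $0$. At each moment the current matching is $M_k^v$, where $v$ is the walker, and she bids on an incident edge whose height equals her level $g$. Moreover:
\begin{enumerate}
\item[(i)] If $e$ is in the walker's branch, every edge between her and $e$ has height at most $h_e+\eta/2$. Every object outside her branch has height at least $-\eta/2$.
\item[(ii)] The level, and every height on the path from the walker to $0$, are at most $\eta/2$. All heights are at least $g-\eta$.
\item[(iii)] The last bid has level $0$. The stage ends at $M_k$, with all heights at least $-\eta/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction on $k$, the stage begins at $M_{k-1}=M_k^k$. Suppose that the current matching is $M_k^v$.

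Along a path leading away from $v$ in her branch, each intermediate bidder holds the earlier of her two edges and is tight for the later one. By \eqref{eq:compare}, the height falls by at most $\eps$ per step. The same is true along paths leading away from $0$ in other branches, whose first edges have nonnegative height. Objects that are not edges have height zero. This proves (i).

The edge from $v$'s branch to $0$ is unassigned and has height zero. Also, $g$ is at most the height of every edge at $v$. So (ii) follows from (i).

If $v$ bids on $a$, then $g=r_{va}^k+h_a\ge r_{va}^k+g-\eta$. Hence $r^k_{va}\le\eta$, and on $\cG$ the pair is tight. If the other endpoint of $a$ is a bidder $v'$, she is displaced and the matching becomes $M_k^{v'}$. If it is $0$, the level is zero and the stage ends at $M_k$. The argument for (i), applied to all branches, then completes (iii).
\end{proof}

In particular, the final assignment is optimal. By (ii), the level never falls more than $\eta$ below an earlier level of the same stage, so it can serve as a clock.

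\subsection{The upper bound}\label{sec:upper}

A bid is a \emph{return} if the bidder bids on the object that she has just lost. Returns are exactly the steps at which the walk turns around.

\begin{lemma}\label{lem:returns}
On $\cG$, the number of returns is at most a random variable $Z$ that depends only on the costs and satisfies $\E Z=O(n\log^2n)$.
\end{lemma}

\begin{proof}
Fix a bidder $i$ and an object $b$. For $k\ge i$, let $\tilde u^k,\tilde q^k$ belong to market $k$ with the pair $(i,b)$ forbidden. Lemma~\ref{lem:tree} and its consequences apply to these markets too. Put
\[
\delta_k=\tilde u_i^k-\tilde q_b^k,\qquad \sigma_k=\tilde u_i^k+\tilde q_b^k,\qquad \sigma_{i-1}=0 .
\]
These numbers are independent of $c_{ib}$. Since $\tilde u_i^k$ and $\tilde q_b^k$ are nondecreasing in $k$,
\begin{equation}\label{eq:variation}
|\delta_k-\delta_l|\le\sigma_k-\sigma_l\qquad (k\ge l\ge i).
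\end{equation}
By the converse in Lemma~\ref{lem:tree}, $(i,b)$ is non-tight in market $k$ if and only if $c_{ib}>\delta_k$. In that case $\tilde u^k=u^k$, $\tilde q^k=q^k$ and $r_{ib}^k=c_{ib}-\delta_k$.

We also have, in all cases,
\begin{equation}\label{eq:forbid}
\tilde q_b^k\le q_b^k .
\end{equation}
If $M_k$ does not give $b$ to $i$, this follows from minimality of $\tilde q^k$. Otherwise, note that both vectors support $M_k^i$. By \eqref{eq:compare}, $\tilde q^k-q^k$ is nondecreasing along the path from $i$ to $0$ in $T_k$. That path starts with $b$ and ends with an object unassigned in $M_k^i$, where both vectors vanish.

We now classify each return by the same bidder's preceding bid. Say that this was a bid by $i$ in stage $k$, on object $a$, with second-best object $b$.

\smallskip
\emph{Case 1: $(i,b)$ is tight in market $k$.}
After her bid, $i$ strictly prefers $b$ to $a$. Since she returns to $a$, someone else bid on $b$ while $i$ held $a$, say in stage $l\ge k$. If $(i,b)$ were tight in market $l$, that bid would have displaced $i$, by Lemma~\ref{lem:walk}. So for some $m\in(k,l]$ the pair is tight in market $m-1$ and not in market $m$.

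The bid on $a$ is $i$'s last before stage $m$, so $(i,b,m)$ determines the return. On $\cG$ such a triple satisfies
\[
c_{ib}\in(\delta_m,\delta_{m-1}]\quad\text{and}\quad\sigma_m\le2\Lambda .
\]
By \eqref{eq:variation}, the expected number of $m$ satisfying these conditions is at most $2\Lambda/n$. Summing over pairs gives $2n\Lambda$.

\smallskip
\emph{Case 2: $(i,b)$ is not tight in market $k$.}
Fix $s\in[n^{-5/2},\Lambda]$, and consider all bids by $i$ with second-best object $b$ and $r_{ib}^k\in[s,2s)$, where $k$ is the stage of the bid. Give each the label
\[
W=(u_i^k+g)+q_b^k=\sigma_k+g .
\]
By Lemma~\ref{lem:walk}(ii), the second-best outlay exceeds the best by at least $s-\eta\ge s/2$. Her best outlay at any later bid is at least this second-best outlay. The labels are therefore at least $s/2$ apart, and they lie in $[0,2\Lambda+\eta]$. We claim that
\begin{equation}\label{eq:label}
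\sigma_{k-1}-\eta\le W\le\sigma_k+\eta .
\end{equation}
Only the lower bound for $k>i$ needs proof. Lemma~\ref{lem:walk}(iii) for stage $k-1$ gives $W\ge u_i^{k-1}+q_b^k-\eta$. This suffices if $(i,b)$ is non-tight in market $k-1$. If it is tight there, \eqref{eq:forbid} gives
\[
u_i^{k-1}+q_b^k=(c_{ib}+q_b^k)+q_b^{k-1}\ge\tilde u_i^k+\tilde q_b^{k-1}\ge\sigma_{k-1}.
\]

Cover $[0,2\Lambda+\eta]$ by $O(\Lambda/s)$ half-open cells of length $s/2$. Each holds at most one label. For a given cell, consider the stages $k$ for which the interval in \eqref{eq:label} meets it. All but the last of them have $\sigma_k$ within $\eta$ of the cell. By \eqref{eq:variation}, their values $\delta_k$ lie in an interval of length $s$.

A label from stage $k$ requires $c_{ib}\in[\delta_k+s,\delta_k+2s)$. So the cell can hold a label only if $c_{ib}$ lies in a set of measure at most $3s$ that is determined by the other costs. This has probability at most $3s/n$. Summing over cells, pairs and $O(\log n)$ dyadic values of $s$ gives $O(n\Lambda\log n)$.

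Finally, a bid with $r_{ib}^k\ge\Lambda$ raises the bidder's best outlay by at least $\Lambda-\eta$. Her best outlay is at most $\Lambda+\eta$ whenever she bids, so she makes at most two such bids. Let $Z$ be $2n$ plus the number of triples and cells satisfying the necessary conditions above.
\end{proof}

A walk on a tree that does not turn around is a path. On $\cG$, therefore,
\[
B_n(\eps)\le(n+Z)\cdot5\sqrt n\log^3n .
\]
Markov's inequality gives the upper bound in Theorem~\ref{thm:main}.

\subsection{The lower bound}\label{sec:lower}

Set $\alpha=1/\log n$. Statements about the bids in this subsection are made on $\cG$. A \emph{segment} is a path of $T_n$ with $\rho$ edges. There are at most $(n+1)^2$ segments.

Bids overshoot the prices $q^k$, so we first show that the earlier stages leave work for the last one.

\begin{lemma}\label{lem:start}
Whp, at the start of stage $n$, some segment has all heights at most $-20\alpha$.
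\end{lemma}

\begin{proof}
Condition on $\cF_{n-1}$. Let $v$ be the ancestor in Lemma~\ref{lem:shape}(e), and let $R$ be the set of $\ell$ edges between $v$ and $0$. At least $\ell/K$ of them are cheap.

\smallskip
\emph{Many prices below $v$ stay close to $q^{n-1}$.}
By Lemma~\ref{lem:fresh}, each high proper descendant of $v$ has slack at most $\alpha$ to some edge of $R$ with probability at least $1-e^{-\alpha\ell/(Kn)}$, independently. Whp at least $n^{1/5}$ of them do.

Consider the last moment of stage $n-1$ at which $v$ is the walker. By Lemma~\ref{lem:walk}(ii), the edges of $R$ have height at most $\eta/2$. By \eqref{eq:compare}, the edges held by these descendants have height at most $2\alpha$. They receive no further bid in this stage. So the stage ends with
\begin{equation}\label{eq:frozen}
p_e\le q_e^{n-1}+2\alpha\qquad\text{for at least $n^{1/5}$ edges $e$ below $v$.}
\end{equation}

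\emph{Bidder $n$ raises the clearing prices below $v$.}
Let $z=q^n-q^{n-1}$ and $\beta=23\alpha$. We show that whp $z_j\ge\beta$ for some $j\in R$. Since $q^n$ supports $M_{n-1}$, the vector $z$ is nondecreasing away from $0$ in $T_{n-1}$, so this gives $z\ge\beta$ on all edges below $v$.

Form a directed graph on the objects and a source. The source has an arc of length $c_{nj}+q_j^{n-1}$ to each $j$. The object of bidder $i$ in $M_{n-1}$ has an arc of length $r_{ij}^{n-1}$ to each $j$. Let $L(j)$ be the distance from the source, and let $f$ be the object unassigned in $M_{n-1}$.

By telescoping, the length of a path to $j$ is $u_n^n-z_j$ plus the sum of the market-$n$ slacks of its pairs. The path from $n$ to $0$ in $T_n$ ends with $f$ and has zero slacks, and $z_f=0$. Hence
\begin{equation}\label{eq:race}
L(f)=u_n^n,\qquad z_j\ge L(f)-L(j).
\end{equation}

Let $N=n/\log^2n$, and let $X$ be the $N$th smallest distance among objects other than $f$. No arc leaves $f$. The arcs entering it are exponential with mean $n$ and independent of the other distances. Therefore
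\[
\Prb\bigl(L(f)\le\min\{X+2\beta,\Lambda\}\bigr)\le\frac{(N+1)\Lambda}{n}+2\beta=o(1).
\]
Since $L(f)\le\Lambda$ whp, we get $L(f)>X+2\beta$ whp.

Next delete $R$ and $f$, and take the $N$ objects nearest to the source in what remains. This set does not depend on the arcs entering $R$, and at least $N/2$ of its owners are high. It therefore has an arc of length at most $\beta$ into $R$, except with probability $\exp(-N\ell\beta/(2Kn))=o(1)$. If $\min_RL>X$, the deletion does not affect distances up to $X$, so this arc gives $\min_RL\le X+\beta$. The same bound is trivial otherwise. By \eqref{eq:race}, some $j\in R$ has $z_j\ge\beta$.

\smallskip
It follows that the edges in \eqref{eq:frozen} start stage $n$ at height at most $-21\alpha$. By Lemma~\ref{lem:walk}(i), they lie in the branch of bidder $n$ in $T_n$. By Lemma~\ref{lem:shape}(c), one of them is more than $\rho$ steps from her. By Lemma~\ref{lem:walk}(i) again, the first $\rho$ edges on the way to it form the required segment.
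\end{proof}

From now on all slacks, heights and moments belong to stage $n$. Fix $\gamma\in(0,1/4)$ and set
\[
D=n^{1/2-\gamma},\qquad d=\lceil5/\gamma\rceil,\qquad V=9K^{10}.
\]
Condition on $\cF_n$. By Lemma~\ref{lem:shape}(c) and (d), whp we can fix three disjoint sets of high bidders:
\begin{itemize}
\item a set $A_1$ of $n/2$ bidders, each with at most $V$ vertices within distance $3\rho$;
\item a set $A_2$ of $n/K$ leaves with cheap edges;
\item a set $A_3$ of $n/K$ leaves, each with at most $n^{1-\gamma}$ vertices within distance $2D$.
\end{itemize}
For $y<0$, let $\tau(y)$ be the first moment at which the level exceeds $y$. The next lemma says that many heights stay close to the level.

\begin{lemma}\label{lem:track}
Whp we can attach to each segment $P$ a set $S(P)$, determined by $\cF_n$ and the slacks of bidders in $A_1$, with the following properties. It contains at least $n/(8V)$ cheap objects. For every $y\in[-20\alpha,-3\alpha]$ there is a segment $P$ such that, at moment $\tau(y)$, all heights in $S(P)$ are at most $y+2\alpha$.
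\end{lemma}

\begin{proof}
Let $s=\alpha/(3\log n)$. We first show that the following holds whp. For every $m\le n/(8V)$ and every union $S$ of $m$ edge-disjoint segments, there are $2m$ bidders in $A_1$, pairwise more than $3\rho$ apart, each with slack at most $s$ to some edge of $S$.

If this fails for $S$, take a maximal such family, which has fewer than $2m$ members. At least $n/4$ bidders of $A_1$ are more than $3\rho$ away from it, and all their slacks to $S$ exceed $s$. The set $S$ has at least $mK$ cheap edges. For a given $S$ and family, the probability of this is at most $e^{-msK/4}$. There are at most $(n+1)^{4m}$ choices, and the sum over $m$ tends to zero.

The subtree spanned by the $2m$ bidders contains $2m$ edge-disjoint segments, one starting at each bidder. It also contains a path with $3\rho$ edges. Start from $P$ and repeat this doubling, making choices by a fixed rule, until there are more than $n/(8V)$ segments. Let $S(P)$ be the last subtree. Each segment in it has a cheap edge.

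Suppose that at some moment all heights in $S$ are at most $y'\le-\alpha$. By \eqref{eq:compare}, each of the $2m$ bidders either is the walker or holds an edge of height at most $y'+s+\eps$. By Lemma~\ref{lem:walk}(i), she is in the walker's branch, and the path from the walker to her has heights at most $y'+2s$. These paths cover the spanned subtree. There are at most $\log_2n$ doublings and $2s\log_2n\le\alpha$. Hence, at every moment,
\begin{equation}\label{eq:spread}
\max_Ph\le y\le-2\alpha\quad\Longrightarrow\quad\max_{S(P)}h\le y+\alpha .
\end{equation}

It remains to find a segment with heights at most $y+\alpha$ at moment $\tau(y)$, since \eqref{eq:spread} then finishes the proof. Let $\tau'\le\tau(y)$ be the last moment at which some segment $P'$ has heights at most $y$. It exists by Lemma~\ref{lem:start}. If $\tau'=\tau(y)$, we are done.

Otherwise, the bids strictly between $\tau'$ and $\tau(y)$ have level at most $y$. The edges they cross form a subtree whose heights were all at most $y$ at the moment after $\tau'$. This subtree contains no segment. Together with the edge crossed at $\tau'$, it has diameter at most $\rho$. It therefore misses some segment of the path with $3\rho$ edges in $S(P')$. By \eqref{eq:spread}, that segment has heights at most $y+\alpha$ at $\tau'$, and they are unchanged at $\tau(y)$.
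\end{proof}

For a leaf $i$, write $e_i$ for her only edge. Call $t\in A_2$ \emph{timed} if there are a number $x\in[-1,0]$ and $d$ bidders $i\in A_3$ such that each $e_i$ receives a bid at level exactly
\[
x+r_{ie_t}\in[-1,0].
\]

\begin{lemma}\label{lem:timed}
Whp at least $n/\log^{C}n$ bidders in $A_2$ are timed, where $C$ depends only on $\gamma$.
\end{lemma}

\begin{proof}
Given segments $P$ and $P'$, call $t\in A_2$ a \emph{target} if all her non-tight slacks exceed $\alpha$, and she has a non-tight slack of at most $2\alpha$ to each of $S(P)$ and $S(P')$. Call $i\in A_3$ a \emph{follower} of $t$ if $r_{ie_t}\le\alpha/2$ and all her other non-tight slacks exceed $12\alpha$. The pair $(i,e_t)$ is non-tight, because two leaves are not adjacent.

Condition also on the slacks of $A_1$. By Lemma~\ref{lem:fresh}, $t$ is a target with probability $\Omega(\alpha^2/V^2)$. Independently, each $i\in A_3$ follows $t$ with probability at least $\alpha/(4n)$. So the expected number of targets with at least $d$ followers is at least $2n/\log^Cn$ for a suitable $C$.

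A bidder follows at most one $t$, so changing one bidder's slacks changes this number by at most one. By the bounded differences inequality \citep{mcd}, the number is at least $n/\log^Cn$, except with probability $\exp(-n/\log^{2C}n)$. Whp this holds for all pairs $P,P'$ at once.

Now take the segments $P,P'$ given by Lemma~\ref{lem:track} at $\tau_1=\tau(-20\alpha)$ and $\tau_2=\tau(-15\alpha)$. We show that every target $t$ with $d$ followers is timed.

By Lemma~\ref{lem:walk}, a leaf $i$ always either holds $e_i$ or is about to bid on it, so \eqref{eq:compare} holds for $(i,e_i)$ at every moment. Whenever her neighbour takes $e_i$, she takes it back with the next bid. Her bid sets its height to
\begin{equation}\label{eq:reset}
\min_{j\ne e_i}\,(r_{ij}+h_j)+\eps .
\end{equation}

At $\tau_1$, heights in $S(P)$ are at most $-18\alpha$, so $e_t$ has height at most $-16\alpha+\eps$. At $\tau_2$, all heights are at least $-15\alpha-\eta$. Hence $t$ bids at some moment in $[\tau_1,\tau_2]$. Let $g$ be her level and $h'$ the new height of $e_t$. Up to $\tau_2$, heights in $S(P')$ are at most $-13\alpha$. So \eqref{eq:reset} gives
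\[
g+\alpha-\eta\le h'\le-11\alpha+\eps .
\]
By Lemma~\ref{lem:walk}(iii), $e_t$ must receive another bid. The next one has level $h'$, and at that moment all heights are at least $h'-\eta$.

When $t$ bids, the edge of each follower $i$ has height at most $g+\alpha/2+\eps<h'-\eta$. So $i$ bids while $e_t$ has height $h'$. In \eqref{eq:reset}, the term for $e_t$ is then $r_{ie_t}+h'<-10\alpha$. Every other term exceeds $-9\alpha$, because all heights are at least $-20\alpha-\eta$ from $\tau_1$ onwards. The new height of $e_i$ is therefore $x+r_{ie_t}$, where $x=h'+\eps$ is the same for all followers. By Lemma~\ref{lem:walk}(iii), $e_i$ receives another bid, and the next one has exactly this level.
\end{proof}

We finish by showing that a short walk cannot produce so many timed bidders. For this count we condition only on $\cF_n$.

Let $m=n^{1-\gamma}$ and $\xi=n^{-2}$. An \emph{itinerary} consists of vertices $v_1,\dots,v_m$ and multiples of $\xi$
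\[
-1=y_1\le y_2\le\dots\le y_{m+1}=0 .
\]
There are at most $n^{4m}$ itineraries. An itinerary \emph{allows} $(i,y)$ if, for some $b$,
\[
\dist(i,v_b)\le D\quad\text{and}\quad y\in[y_b-3\xi,\;y_{b+1}+3\xi].
\]
It \emph{fits} $t\in A_2$ if, for some multiple $x\in[-1,0]$ of $\xi$, it allows $(i,x+r_{ie_t})$ for at least $d$ bidders $i\in A_3$.

Fix an itinerary, $t$ and $x$. A ball of radius $D$ contains at most $n^{1-\gamma}$ members of $A_3$, and each $r_{ie_t}$ has density at most $1/n$. The expected number of allowed pairs $(i,x+r_{ie_t})$ is therefore at most
\[
\frac{n^{1-\gamma}}{n}\sum_{b=1}^m(y_{b+1}-y_b+6\xi)\le2n^{-\gamma}.
\]
By independence and a union bound over $x$, the itinerary fits $t$ with probability at most
\[
(n^2+1)(2n^{-\gamma})^d\le n^{-2}.
\]
These events are independent for different $t$, because they involve different objects $e_t$. So the probability that some itinerary fits $5m$ bidders is at most
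\[
n^{4m}\cdot n^{5m}\cdot n^{-10m}=o(1).
\]

Suppose that stage $n$ has at most $Dm$ bids. Cut them into $m$ consecutive, possibly empty, blocks of at most $D$ bids. Let $v_b$ be the position of the walk when block $b$ begins. For $2\le b\le m$, let $y_b$ be the highest level before block $b$, truncated to $[-1,0]$ and rounded down to a multiple of $\xi$.

Levels never fall by more than $\eta$. So a bid in block $b$ with level in $[-1,0]$ has level within $2\xi$ of $[y_b,y_{b+1}]$. Both endpoints of its edge are within distance $D$ of $v_b$. After rounding $x$, this itinerary fits every timed bidder. By Lemma~\ref{lem:timed}, whp there are more than $5m$ of them, which we have just excluded.

Whp, then, stage $n$ has more than $Dm=n^{3/2-2\gamma}$ bids. Taking $\gamma\le\delta/2$ completes the proof of Theorem~\ref{thm:main}.

\section{Extension to uniform costs}

Exponential costs make the law of the tree exactly computable, but the conjecture recorded by \citet{nl16} concerns uniform weights. The choice makes no difference.

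\begin{theorem}\label{thm:uniform}
Theorem~\ref{thm:main} and Corollary~\ref{cor:time} hold for independent costs with any fixed density on $[0,\infty)$ that equals $1+O(x)$ as $x\downarrow0$. In particular, they hold for the uniform distribution on $[0,1]$.
\end{theorem}

The reason is that prices stay small, so only the smallest entries of the matrix ever affect a bid. On those entries the two distributions cannot be told apart. The proof is in Appendix~\ref{app:uniform}.

\section{Conclusion}

On random instances, price wars do not grow without bound as the increment shrinks. They are nevertheless costly, because the bidding has to travel about $\sqrt n$ steps between the places where prices must be adjusted. For the basic auction with a small increment, this replaces the conjectured $n\log n$ bids by $n^{3/2+o(1)}$.

The proof uses the fact that only one bidder who has entered is unassigned at a time. It does not cover simultaneous bidding, other orders of bidders, larger increments, or $\eps$-scaling. Any proof of the conjectured bound for one of those variants must use the feature that distinguishes it from the algorithm studied here.

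\appendix

\section{Proof for the shape of the trees}\label{app:tree}

This appendix proves Lemma~\ref{lem:shape}. Costs have mean $n$.

\subsection{The exact law}\label{app:law}

Fix $k$ and drop the superscript. Define
\[
F(x)=\exp\Bigl(-\frac1n\sum_{i\le k}(u_i-x)_+\Bigr).
\]
Fix also a tree with objects attached to its edges. The map from $u$ and the positive prices to the tight costs is linear with determinant $\pm1$, as one sees by solving outwards from $0$. Each tight cost contributes the density $n^{-1}e^{-(u_i-q_j)/n}$ and requires $u_i\ge q_j$. Each other cost contributes the probability $e^{-(u_i-q_j)_+/n}$. So object $j$ contributes $F(q_j)$, times $1/n$ for each of its tight pairs.

Integrate out the positive prices and sum over the names of the objects. The joint density of $(u,T_k)$ is then proportional to
\begin{equation}\label{eq:density}
F(0)^{n-k}\prod_{e\in T_k}w_e,\qquad w_{i0}=F(0),\qquad w_{ij}=\frac1n\int_0^{\min(u_i,u_j)}F(x)\,dx .
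\end{equation}
Here, and in the rest of this appendix, $i$ and $j$ both denote vertices. Given $u$, the tree is thus a random spanning tree with conductances $w$. Given $u$ and $T_k$, the prices of edges $\{i,j\}$ between bidders are independent, with density proportional to $F$ on $(0,\min(u_i,u_j))$.

Rename the bidders by rank, so that $u_1>\dots>u_k>u_{k+1}:=0$. By symmetry, the original names form an independent uniform permutation. Put $F_l=F(u_l)$ and $\Delta_l=F_l-F_{l+1}$, so that $F_1=1$ and $F_{k+1}=F(0)$. On $(u_{l+1},u_l)$ we have $F'=lF/n$. Hence
\begin{equation}\label{eq:weights}
w_{ij}=\sum_{l=\max(i,j)}^k\frac{\Delta_l}{l}.
\end{equation}

Let $\Pi_l$ be the orthogonal projection onto vectors that are supported on $\{1,\dots,l\}$ and sum to zero. By \eqref{eq:weights}, the Laplacian with vertex $0$ removed is
\[
\mathcal L=F_{k+1}I+\sum_{l=1}^k\Delta_l\Pi_l .
\]
It has eigenvalue $F_l$ on the range of $\Pi_l-\Pi_{l-1}$ for $2\le l\le k$, and eigenvalue $F_{k+1}$ on constants. By the matrix-tree theorem, $u$ has density proportional to $F_{k+1}^{n-k}\,F_2\cdots F_{k+1}$.

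The logarithms of $F_2,\dots,F_{k+1}$ are an invertible linear function of the ordered $u_l$. So $(F_2,\dots,F_{k+1})$ has density proportional to $F_{k+1}^{n-k}$. In other words, \emph{$F_2>\dots>F_{k+1}$ are distributed as the $k$ largest of $n$ independent uniform variables on $[0,1]$}. In particular, the variables $\log(F_l/F_{l+1})$ are independent exponentials with rates $n-l+1$, and
\begin{equation}\label{eq:ratio}
\E[F_j/F_i]=\frac{n-j+2}{n-i+2}\qquad(i\le j\le k+1).
\end{equation}

\subsection{Spanning-tree estimates}

We use three standard facts about a spanning tree drawn with probability proportional to the product of its conductances \citep{lp,w96,lawler}.
\begin{enumerate}
\item[(S1)] An edge is present with probability equal to its conductance times the effective resistance between its ends. The probability that several edges are all present is at most the product of their probabilities.
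\item[(S2)] The tree path from $v$ to $z$ is distributed as the loop erasure of the network random walk from $v$ stopped at $z$. Given this path, the path from another vertex to it is the loop erasure of a walk from that vertex stopped on hitting it.
\item[(S3)] Given an initial piece $\Gamma$ of the path from $v$ to $z$, ending at $a$, the rest is the loop erasure of a walk from $a$ conditioned to reach $z$ before returning to $\Gamma$.
\end{enumerate}

For bidders $i<j$, the vector $\mathbf 1_i-\mathbf 1_j$ lies in the range of $\Pi_j$, and its image under $\Pi_i$ has squared norm $1-1/i$. The effective resistance between $i$ and $j$ is therefore at most $(1-1/i)/F_i+(1+1/i)/F_j$. Also $w_{ij}\le F_j/j$. By (S1),
\begin{equation}\label{eq:edge}
\Prb(\{i,j\}\in T_k\mid u)\le\frac1j\Bigl(1+\frac1i+\Bigl(1-\frac1i\Bigr)\frac{F_j}{F_i}\Bigr)\le\frac2j .
\end{equation}
Applying $\Pi_j$ to $\mathbf 1_j$ in the same way gives
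\begin{equation}\label{eq:root}
\Prb(\{j,0\}\in T_k\mid u)\le\frac1j+\frac{F_{k+1}}{F_j}.
\end{equation}

Add loops $w_{ii}$ given by \eqref{eq:weights}, which do not affect the tree. Bidder $i$ then has total conductance $F_i$. The random walk has transition probabilities
\[
Q(i,j)=w_{ij}/F_i,\qquad Q(i,0)=F_{k+1}/F_i,\qquad Q(0,j)=1/k .
\]

\paragraph{Part (a).}
For $k=n$, we have $u_1=\sum_l(n/l)\log(F_l/F_{l+1})$. This has mean $2\log n+O(1)$ and bounded variance, so $u_1\le\Lambda$ whp. No price exceeds its owner's outlay, and outlays are nondecreasing in $k$. This proves the first claim.

Now fix any $k$. Except with probability $O(n^{-3})$, we have $F_{k+1}\ge n^{-4}$, and $F_j\ge\theta/2$ for every high $j$. Assume this. For a bidder $i$ and a high bidder $j$, \eqref{eq:weights} gives
\[
Q(i,j)+\frac{Q(i,0)}n\ge\frac{F_{\max(i,j)}}{nF_i}\ge\frac{\theta}{2n}.
\]

By \eqref{eq:edge} and (S1), the expected number of tree paths with $\lceil\log n\rceil$ edges made up of non-high bidders is at most $n(5\theta)^{\log n}$. Outside an event of this probability, every tree path $\Gamma$ with $t\ge\log^2n$ bidders contains at least $t/(2\log n)$ high ones. For such a path,
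\begin{equation}\label{eq:hit}
Q(i,\Gamma\cup\{0\})\ge\frac{t\theta}{4n\log n}\qquad\text{for every bidder }i.
\end{equation}

Let $\Gamma$ consist of the first $t=\sqrt n\log^3n$ vertices on the path from a given bidder to $0$, if there are that many, and suppose that it satisfies \eqref{eq:hit}. The conditioning event in (S3) has probability at least $F_{k+1}\ge n^{-4}$. So the path continues for more than $t$ further steps with probability at most
\[
n^4\exp\Bigl(-\frac{t^2\theta}{4n\log n}\Bigr)=n^4e^{-(\log^2n)/4}.
\]
A union bound over bidders and over $k$ shows that whp all depths are at most $2t$. This proves (a).

\medskip
For the remaining parts, $k\in\{n-1,n\}$. The description by uniform order statistics, together with \eqref{eq:ratio} and Markov's inequality, shows that whp we also have
\begin{equation}\label{eq:regular}
\max_l\Delta_l\le\frac{\log^2n}{n},\qquad F_{k+1}\le\frac{\log^2n}{n},\qquad \frac{F_{k+1}}{F_k}\le1-\theta,\qquad \sum_{j\le k}\frac{F_{k+1}}{F_j}\le\log^2n .
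\end{equation}
In particular $w_{ij}\le w_{11}\le2\log^3n/n$ for all bidders $i,j$. Two bounds on the walk follow.
\begin{enumerate}
\item[(W1)] \emph{Started at a high bidder, the walk is at any given vertex at any given positive time with probability at most $K/n$.} Every transition to a bidder has probability at most $4\log^6n/n$: use $F_i\ge\theta/2$ if $i$ is high, and $w_{ij}\le F_i/i$ otherwise. The probability of being at $0$ is at most $2\log^5n/n$ at time one. By the last bound in \eqref{eq:regular}, it is at most $4\log^8n/n$ later.
\item[(W2)] \emph{From any vertex, the walk moves to a given high bidder $j$ with probability at least $1/(Kn)$.} For a bidder $i$, we have $w_{ij}\ge(F_{\max(i,j)}-F_{k+1})/n\ge\theta F_{\max(i,j)}/n$. So $Q(i,j)\ge\theta^2/(2n)$.
\end{enumerate}

\paragraph{Part (b).}
Let $n_0$ be the largest high rank. Given $u$ and $T_k$, edges are cheap independently, each with probability at least $w_{n_0n_0}/w_{11}$. Since $w_{n_0n_0}\ge\theta/(4n)$, this is at least $1/(8\log^6n)$. A Chernoff bound and a union bound over the $O(n^2)$ paths prove (b).

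\paragraph{Part (c).}
Let $z$ be high and let $v$ be any other vertex, possibly $0$. We claim that
\begin{equation}\label{eq:distance}
\Prb(\dist(v,z)\le x\mid u)\le16K^4x^2/n\qquad(1\le x\le\sqrt n).
\end{equation}
Let $\Gamma\not\ni z$ consist of the first $t\le\sqrt n$ vertices on the path from $v$ to $z$, ending at $a$. Let $\varphi(y)$ be the probability that the walk from $y$ reaches $z$ before $\Gamma$. By (S3), the next vertex is $z$ with probability
\[
\frac{Q(a,z)}{\sum_yQ(a,y)\varphi(y)}.
\]

Take a high $y\notin\Gamma\cup\{z\}$. By (W1), the walk from $y$ avoids $\Gamma\cup\{z\}$ for $n/(4Kt)$ steps with probability at least $1/2$. By (W2), it enters $z$ at each step with probability at least $1/(Kn)$. Hence $\varphi(y)\ge1/(8K^2t)$.

There are at least $n/2$ such $y$, so the denominator is at least $1/(16K^3t)$. The numerator is at most $K/n$. Summing over $t\le x$ gives \eqref{eq:distance}.

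The ball of radius $x$ around a high bidder thus has expected size at most $17K^4x^2$. Its size exceeds $K^6x^2$ with probability at most $17/K^2$. Only $\theta n$ bidders are not high, and the last bidder to enter has a uniform rank. Markov's inequality gives (c).

\paragraph{Part (d).}
Let $k=n$, and consider a high rank $j>n-n/\log n$. By \eqref{eq:ratio}--\eqref{eq:root}, the expected degree of $j$ is at most
\[
\frac1j\sum_{i<j}\Bigl(1+\frac1i+\frac{n-j+2}{n-i+2}\Bigr)+\sum_{i>j}\frac2i+\frac1j+\frac1{n-j+2}=1+o(1),
\]
uniformly in $j$. Every degree is at least one. So whp all but a vanishing fraction of these $(1-o(1))n/\log n$ bidders are leaves. The estimate in part (b) shows that whp at least $n/K$ of their edges are cheap.

\paragraph{Part (e).}
Let $k=n-1$, and let $\Gamma$ be the path to $0$ from the last bidder to enter. She is high whp, so by \eqref{eq:distance} the path whp has at least $n^{2/5}$ bidders. Condition on such a path satisfying \eqref{eq:hit}.

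By (S2), a high bidder outside $\Gamma$ is a descendant of the ancestor in (e), unless her walk first meets $\Gamma$ in one of its last $\ell$ vertices. By (W1), the walk visits one of these within $n^{2/3}$ steps with probability at most $K\ell n^{-1/3}=o(1)$. By \eqref{eq:hit}, it avoids $\Gamma$ for $n^{2/3}$ steps with probability at most
\[
\exp\Bigl(-\frac{n^{2/3}\,n^{2/5}\,\theta}{4n\log n}\Bigr)=o(1).
\]
So the expected number of high bidders who are not proper descendants is $o(n)$. Markov's inequality proves (e). \qed

\section{Proof for uniform costs}\label{app:uniform}

We prove Theorem~\ref{thm:uniform}, again with costs multiplied by $n$. First we bound the prices in the exponential model by an expansion argument of the kind used by \citet{fs}.

Join bidder $i$ to object $j$ if $c_{ij}\le\log^2n$. Whp every bidder has at least two neighbours. Also, whp every set of $s$ objects has at least $s+a/2$ neighbours, where $a=\min(s,n-s)\ge1$. Indeed, a violation gives $s$ objects and $\lfloor n-s-a/2\rfloor+1\ge(n-s)/2$ bidders with no edge between them. There are at most $n^{3a}$ such choices, each of probability at most $e^{-a(\log^2n)/4}$.

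At any moment, let $S_t$ be the set of objects with price at most $t(\log^2n+1)$. The set $S_0$ contains the unassigned objects, so it is nonempty. An assigned neighbour of $S_t$ holds an object in $S_{t+1}$. There are as many unassigned objects as unassigned bidders, counting those who have not entered. Hence $|S_{t+1}|$ is at least the number of neighbours of $S_t$, and $S_t$ contains all objects for some $t=O(\log n)$.

Every best and second-best outlay is therefore $O(\log^3n)$. By induction over the bids, the run does not change if entries above $n^{1/4}$ are replaced by other values above $n^{1/4}$. On $\cG$, the vector $q^n$ still supports $M_n$ after such a replacement, so $M_n$ remains optimal.

Finally, truncate each cost at $n^{1/4}$. Below this value, the two densities are both $n^{-1}(1+O(x/n))$. The atoms at $n^{1/4}$ tend to one and differ by $O(n^{-3/2})$. So the squared Hellinger distance between the truncated laws is $O(n^{-9/4})$ for one entry, and $O(n^{-1/4})$ for the whole matrix. The two matrices can thus be coupled so that their truncations agree whp. The two auctions then make the same bids for every $\eps$ in the stated range, and Theorem~\ref{thm:uniform} follows from Theorem~\ref{thm:main}. \qed

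\end{document}
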